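# A short proof of the Patrikis–Voloch–Zarhin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Hodge, Tate, Fontaine–Mazur and Grothendieck–Serre conjectures, Patrikis, Voloch and Zarhin proved that an absolutely irreducible integral Selmer section of $\mathcal A_g$ comes from a unique principally polarized abelian variety. We give a short proof of this theorem and of their underlying theorem on compatible systems. One lemma of linear algebra, applied twice, replaces motivic Galois groups and the descent of coefficient fields. Specialization at an arbitrary algebraic point replaces the descent of a complex abelian variety.

## 1. Introduction

Let $K$ be a number field with algebraic closure $\bar K\subset\mathbb C$, and put $G=\mathrm{Gal}(\bar K/K)$. Write $F_v$ for a geometric Frobenius at a finite place $v$. The Hodge–Tate weight of $\mathbb Q_p(1)$ is $-1$. For an abelian variety $A$, write $T_pA$ and $V_pA$ for its Tate modules, and $TA=\prod_pT_pA$. Homomorphisms between abelian varieties over $K$ are taken over $K$.

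A *compatible system* is a family $(W_p)$ of continuous $N$-dimensional $\mathbb Q_p$-representations of $G$, one for every prime $p$, with the following property. For each $v$ outside a fixed finite set there is $a_v\in\mathbb Q$ such that, whenever $v\nmid p$, the representation $W_p$ is unramified at $v$ and $\operatorname{tr}(F_v\mid W_p)=a_v$.

"The four conjectures" are those named in the abstract. They are stated in §2.

**Theorem A** ([PVZ, Theorem 3.1]). *Assume the four conjectures. Let $(W_p)$ be a compatible system, and suppose there are primes $\ell_0,\ell,\ell_2$ such that:*

1. *$W_{\ell_0}$ is de Rham at every place above $\ell_0$;*
2. *$W_\ell$ is absolutely irreducible;*
3. *at some place above $\ell_2$, $W_{\ell_2}$ is de Rham with Hodge–Tate weights $-1$ and $0$, each of multiplicity $N/2$.*

*Then there is an abelian variety $A/K$ with $\operatorname{End}A=\mathbb Z$ and $V_pA\cong W_p$ for all $p$.*

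Let $g\ge2$, as in [PVZ], and let $\mathcal A_g$ be the moduli stack of principally polarized abelian varieties of dimension $g$. A section $s$ of $\pi_1(\mathcal A_{g,K})\to G$ amounts to a representation $\rho_s:G\to\mathrm{GSp}_{2g}(\hat{\mathbb Z})$ with cyclotomic multiplier. Let $\Lambda=\prod_p\Lambda_p$ be the underlying $G$-module.

The section lies in the *integral Selmer set* $S_0(K,\mathcal A_g)$ if, at each place $v$, it comes from a principally polarized abelian variety $A_v/K_v$, with good reduction for almost all $v$.

**Theorem B** ([PVZ, Theorems 1.1 and 3.7]). *Assume the four conjectures. Let $s\in S_0(K,\mathcal A_g)$, and suppose that $\Lambda_\ell\otimes\mathbb Q$ is absolutely irreducible for some $\ell$. Then there is a principally polarized abelian variety $(B,\lambda)$ over $K$, unique up to isomorphism, with $TB\cong\Lambda$ as $G$-modules. Its representation is conjugate to $\rho_s$ in $\mathrm{GSp}_{2g}(\hat{\mathbb Z})$.*

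This is the sense in which $B$ "induces $s$ up to conjugation" in [PVZ]: their §3, including the proof of Theorem 3.7, identifies the class of a section with its Galois module. The general definition in their §2 would suggest conjugation by the smaller group $\mathrm{Sp}_{2g}(\hat{\mathbb Z})$. The appendix shows that the conclusion is false under that reading.

### Previous work

The proof in [PVZ] constructs a motive with coefficients in a number field and descends its coefficients to $\mathbb Q$. It then identifies the motive over $\mathbb C$ with that of an abelian variety, and descends the abelian variety.

Moonen [Mo] showed that the Tate conjecture in characteristic zero implies the Grothendieck–Serre conjecture. Baldi [Ba] and Klevdal [Kl] proved analogues for K3 surfaces. They follow the motivic construction of [PVZ] and give other arguments for descent from $\mathbb C$.

Alpöge and Lawrence [AL, §2] give a short argument that some *power* of a suitable $\ell$-adic representation is a Tate module. They too use motives with coefficients in a number field, and descent of an isogeny class stable under $\operatorname{Aut}(\mathbb C/\bar{\mathbb Q})$.

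### What is new

The new contribution is the proof. We never construct a motive realizing $W_\ell$. Instead, Lemma 1 shows that the projector onto the whole $W_\ell$-isotypic component is already rational. This suffices to embed $W_\ell$ in the Tate module of *some* simple abelian variety. The same lemma, applied to that variety, then gives Theorem A without further use of any conjecture.

| Ingredient in [PVZ] | Replacement here |
|---|---|
| Standard conjectures, semisimplicity of motives, motivic Galois groups (Lemma 3.2) | Not needed |
| Extension of coefficients, the descent obstruction and its localizations (Lemmas 3.3, 3.4) | Lemma 1, and a dimension count showing that $\operatorname{End}A\otimes\mathbb Q$ is locally split |
| Orbits of $\operatorname{Aut}(\mathbb C)$ and moduli of theta structures (Lemma 3.6) | Specialization at any algebraic point |
| Absolute simplicity of $A[p]$ for almost all $p$ | The pigeonhole principle in a finite isogeny class |

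The proof also assumes less. For Theorem B it uses Fontaine–Mazur for one representation, Grothendieck–Serre and Tate for one $\ell$-adic cohomology group each, and Hodge for one class. The proof in [PVZ] assumes the Tate conjecture over all finitely generated fields of characteristic zero, and uses it at every prime.

We retain from [PVZ] the ideas of using the de Rham comparison, Riemann's theorem with the Hodge conjecture, Weil restriction, and the Brauer group of $\mathbb Q$. Lemma 2 is essentially their uniqueness argument. The pigeonhole argument is modelled on Tate's [Ta].

## 2. Conjectures and standard facts

By a *cohomology group* we mean $H=H^i(X(\mathbb C),\mathbb Q(j))$, where $X/K$ is smooth, projective and connected. It is a polarizable pure Hodge structure, and
$$H_p:=H\otimes\mathbb Q_p=H^i_{\text{ét}}(X_{\bar K},\mathbb Q_p(j))$$
is a representation of $G$. Let $R(H)\subset\operatorname{End}_{\mathbb Q}(H)$ be the algebra of endomorphisms induced by $\mathbb Q$-cycles of codimension $d=\dim X$ on $X\times_KX$.

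The four conjectures are as follows.

* **Fontaine–Mazur** [FM]. An irreducible $\mathbb Q_p$-representation of $G$ that is almost everywhere unramified and de Rham above $p$ is a subquotient of some $H_p$.
* **Grothendieck–Serre.** Each $H_p$ is semisimple.
* **Tate.** For $Y/K$ smooth and projective, $H^{2r}_{\text{ét}}(Y_{\bar K},\mathbb Q_p(r))^G$ is spanned by classes of cycles on $Y$.
* **Hodge.** Every rational Hodge class on a smooth complex projective variety is the class of a $\mathbb Q$-cycle.

By the Künneth formula and Poincaré duality, $\operatorname{End}(H_p)$ is a direct summand of $H^{2d}_{\text{ét}}((X\times X)_{\bar K},\mathbb Q_p(d))$. So the Tate conjecture gives
$$R(H)\otimes\mathbb Q_p=\operatorname{End}_G(H_p).\tag{1}$$

We use the following unconditional results.

**(F1) Rationality of traces.** For all $v$ outside a finite set and all $x\in R(H)$, the trace $\operatorname{tr}(xF_v\mid H_p)$ is rational and independent of $p$, provided $v\nmid p$. This is [KM, Theorem 2], applied to the composite of Frobenius with the reduction of $x$. The same holds for $x\in\operatorname{End}A\otimes\mathbb Q$ acting on $V_pA$, by Weil [Mu, §19].

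**(F2) The de Rham comparison.** At each place above $p$, $H_p$ is de Rham, and the comparison isomorphism is compatible with algebraic correspondences ([Fa2], [Ts, Theorem A1]). Hence, for an idempotent $e\in R(H)$, the Hodge–Tate weights of $eH_p$ at any such place are the integers $a$ for which some Hodge component $(eH)^{a,b}$ is nonzero.

**(F3) Faltings' theorems** ([Fa1]; see [Za] for unpolarized finiteness). For abelian varieties $A,B$ over $K$, the representation $V_pA$ is semisimple and
$$\operatorname{Hom}(A,B)\otimes\mathbb Z_p=\operatorname{Hom}_G(T_pA,T_pB).$$
The $K$-isogeny class of $A$ contains finitely many isomorphism classes.

**(F4) The Brauer group of $\mathbb Q$** [Pi, Chapter 18]. A $\mathbb Q$-algebra $D$ with $D\otimes\mathbb Q_p\cong M_n(\mathbb Q_p)$ for every prime $p$ is isomorphic to $M_n(\mathbb Q)$. No condition is needed at infinity, because the local invariants sum to zero.

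We also use Chebotarev's theorem and its consequence that Frobenius traces at almost all places determine the semisimplification of a representation.

## 3. Isotypic projectors are rational

A system of linear equations with rational coefficients that has a solution over $\mathbb Q_\ell$ also has one over $\mathbb Q$. Indeed, apply a $\mathbb Q$-linear retraction $\mathbb Q_\ell\to\mathbb Q$ to the coordinates of the solution.

**Lemma 1.** *Let $M$ be a semisimple, almost everywhere unramified $\mathbb Q_\ell$-representation of $G$, and let $R$ be a $\mathbb Q$-algebra with $R\otimes\mathbb Q_\ell=\operatorname{End}_G(M)$. Let $W\subset M$ be irreducible. Suppose that, for all $v$ outside a finite set, the numbers $a_v=\operatorname{tr}(F_v\mid W)$ and $\operatorname{tr}(xF_v\mid M)$, for $x\in R$, are rational. Then the projector $e$ onto the $W$-isotypic component of $M$ lies in $R$.*

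*Proof.* Write $eM\cong W^n$. Consider the following equations in $z\in R\otimes\mathbb Q_\ell$:
$$zx=xz\quad(x\in R),\qquad \operatorname{tr}(zF_v\mid M)=na_v\quad(v\text{ outside the finite set}).$$
In a basis of $R$ they are linear with rational coefficients, and $e$ solves them. So they have a solution $z\in R$.

The difference $y=z-e$ is central in $\operatorname{End}_G(M)$. By the double centralizer theorem, $y$ lies in the image of $\mathbb Q_\ell[G]$ in $\operatorname{End}(M)$. By Chebotarev, $\operatorname{tr}(y\sigma\mid M)=0$ for every $\sigma\in\mathbb Q_\ell[G]$. Hence $\operatorname{tr}(y^k)=0$ for all $k\ge1$, so $y$ is nilpotent. A central nilpotent element of a semisimple algebra is zero. Thus $e=z\in R$. ∎

## 4. Proof of Theorem A

### Step 1. $W_\ell$ embeds in some $H_\ell$

If $\ell_0=\ell$, which is the case needed for Theorem B, this is immediate from the Fontaine–Mazur and Grothendieck–Serre conjectures.

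In general, those conjectures make the Jordan–Hölder factors of $W_{\ell_0}$, listed with multiplicity, direct summands of representations $H^{(1)}_{\ell_0},\dots,H^{(r)}_{\ell_0}$. By (1), projectors onto these summands give elements $x_k\in R(H^{(k)})\otimes\mathbb Q_{\ell_0}$ solving
$$\sum_k\operatorname{tr}(x_kF_v\mid H^{(k)}_{\ell_0})=a_v\qquad\text{for almost all }v.$$
By (F1) this linear system has rational coefficients, so it has a solution with $x_k\in R(H^{(k)})$. For that solution, (F1) and Chebotarev give
$$\sum_k\operatorname{tr}(x_k\sigma\mid H^{(k)}_\ell)=\operatorname{tr}(\sigma\mid W_\ell)\qquad\text{for all }\sigma\in\mathbb Q_\ell[G].$$
Suppose $W_\ell$ occurred in none of the semisimple representations $H^{(k)}_\ell$. By the double centralizer theorem, some $\sigma$ would act as $1$ on $W_\ell$ and as $0$ on all of them. This would give $0=\dim W_\ell$, a contradiction.

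### Step 2. The isotypic component comes from a complex abelian variety

Fix $W_\ell\subset H_\ell$. By (1), (F1) and Lemma 1, the projector $e$ onto the $W_\ell$-isotypic component lies in $R(H)$. So $eH$ is a rational Hodge substructure of $H$, and is therefore polarizable.

Write $eH_\ell\cong W_\ell^m$. By (F1), the Frobenius traces on $eH_{\ell_2}$ are $ma_v$. Thus $eH_{\ell_2}$ and $W_{\ell_2}^m$ have the same semisimplification, and hence the same Hodge–Tate weights at the place in hypothesis 3. By (F2), the first indices of the Hodge types of $eH$ are exactly $-1$ and $0$.

If $w$ is the weight of $H$, Hodge symmetry says that $a\mapsto w-a$ preserves $\{-1,0\}$. So $w=-1$, and $eH$ has type $\{(-1,0),(0,-1)\}$. By Riemann's theorem, a polarizable Hodge structure of this type is $H_1(J,\mathbb Q)$ for a complex abelian variety $J$.

By the Hodge conjecture, the composite
$$H\longrightarrow eH\cong H_1(J,\mathbb Q)$$
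is induced by a $\mathbb Q$-cycle $Z$ on $X_{\mathbb C}\times J$. After tensoring with $\mathbb Q_\ell$, this map is injective on $W_\ell$.

### Step 3. $W_\ell$ embeds in $V_\ell A$ for a simple abelian variety $A/K$

The pair $(J,Z)$ is defined over a finitely generated $\bar K$-subalgebra of $\mathbb C$. After inverting an element of that algebra, we obtain a smooth connected $\bar K$-variety $S$, an abelian scheme $\mathcal J\to S$, and a cycle $\mathcal Z$ on $X_{\bar K}\times\mathcal J$ with components flat over $S$. One of the fibres $(J_t,Z_t)$, for $t\in S(\mathbb C)$, is $(J,Z)$.

The classes of the $Z_t$ are restrictions of the single class of $\mathcal Z$. So the maps
$$(Z_t)_*:H\longrightarrow H_1(J_t,\mathbb Q)$$
form a morphism of local systems, with constant source, on the connected manifold $S(\mathbb C)$. Their kernel is therefore independent of $t$.

Choose any $t\in S(\bar K)$. Then $J_t$ and $Z_t$ are defined over a finite extension $L/K$, and $(Z_t)_*$ gives a $\mathrm{Gal}(\bar K/L)$-equivariant injection $W_\ell\to V_\ell J_t$. Frobenius reciprocity gives a nonzero $G$-map
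$$W_\ell\longrightarrow\operatorname{Ind}_{\mathrm{Gal}(\bar K/L)}^GV_\ell J_t=V_\ell(\operatorname{Res}_{L/K}J_t).$$
Since $W_\ell$ is irreducible, it embeds in $V_\ell A$ for some $K$-simple isogeny factor $A$ of $\operatorname{Res}_{L/K}J_t$.

### Step 4. This $A$ realizes the whole system

Since $A$ is simple, $D=\operatorname{End}A\otimes\mathbb Q$ is a division algebra. By (F1) and (F3), Lemma 1 applies to $M=V_\ell A$ and $R=D$. The $W_\ell$-isotypic projector is thus a nonzero idempotent of $D$, so it equals $1$. Hence $V_\ell A\cong W_\ell^n$ for some $n$. As $W_\ell$ is absolutely irreducible, $\dim_{\mathbb Q}D=n^2$.

For every prime $p$, the Frobenius traces on the semisimple representation $V_pA$ are now $na_v$. Therefore
$$V_pA\cong(W_p^{\mathrm{ss}})^n,\qquad D\otimes\mathbb Q_p\cong M_n\bigl(\operatorname{End}_G(W_p^{\mathrm{ss}})\bigr).$$
Comparing dimensions gives $\operatorname{End}_G(W_p^{\mathrm{ss}})=\mathbb Q_p$. So $W_p$ is irreducible and $D\otimes\mathbb Q_p\cong M_n(\mathbb Q_p)$.

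By (F4), $D\cong M_n(\mathbb Q)$. Since $D$ is a division algebra, $n=1$. Thus $\operatorname{End}A=\mathbb Z$ and $V_pA\cong W_p$ for all $p$. ∎

## 5. Proof of Theorem B

The following lemma is unconditional.

**Lemma 2.** *Let $B/K$ be an abelian variety with $\operatorname{End}B=\mathbb Z$.*

*(a) Every abelian variety $C/K$ with $TC\cong TB$ as $G$-modules is isomorphic to $B$.*

*(b) If $TB$ has a perfect $G$-equivariant pairing with values in $\hat{\mathbb Z}(1)$, then $B$ has exactly one principal polarization over $K$.*

*Proof.* (a) By (F3), $\operatorname{Hom}(B,C)\otimes\mathbb Z_p$ is free of rank one, generated by an isomorphism $T_pB\to T_pC$. So $\operatorname{Hom}(B,C)=\mathbb Z\phi$, and $\phi$ is an isomorphism on every $T_p$. Hence $\phi$ is an isomorphism.

(b) The pairing gives $TB\cong T(B^\vee)$. By (a), $\operatorname{Hom}(B,B^\vee)=\mathbb Z\lambda$ with $\lambda$ an isomorphism. The variety $B$ has a polarization over $K$. Choose the sign of $\lambda$ so that this polarization is $k\lambda$ with $k>0$. Then $\lambda$ is symmetric and positive because $k\lambda$ is, so $\lambda$ is a principal polarization. The only other isomorphism, $-\lambda$, is not a polarization. ∎

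*Proof of Theorem B.* Put $W_p=\Lambda_p\otimes\mathbb Q$. At each finite place $v$, the representation $W_p$ restricts to $V_pA_v$. So $(W_p)$ is a compatible system, by Weil's theorem at the places of good reduction. Also, $W_\ell$ is de Rham above $\ell$, with weights $-1$ and $0$ of multiplicity $g$. Theorem A, with $\ell_0=\ell_2=\ell$, gives $A/K$ with $\operatorname{End}A=\mathbb Z$ and $V_pA\cong W_p$ for all $p$.

Scale these isomorphisms so that $T_pA\subset\Lambda_p$. For each integer $r$, the group
$$\bigoplus_{p\le r}\Lambda_p/T_pA\ \subset\ \bigoplus_pV_pA/T_pA=A(\bar K)_{\mathrm{tors}}$$
is finite and $G$-stable. The quotient $A^{(r)}$ of $A$ by this group satisfies $T_pA^{(r)}\cong\Lambda_p$ for all $p\le r$. By the finiteness in (F3), a single abelian variety $B$ is isomorphic to $A^{(r)}$ for infinitely many $r$. Then $TB\cong\Lambda$ and $\operatorname{End}B=\mathbb Z$.

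Lemma 2, applied with the symplectic form on $\Lambda$, gives a principal polarization $\lambda$ on $B$ and the uniqueness of $(B,\lambda)$.

Finally, $\operatorname{End}_G(\Lambda)=\hat{\mathbb Z}$, so the Weil pairing of $\lambda$ and the given form on $\Lambda$ differ by a unit of $\hat{\mathbb Z}$. The isomorphism $TB\cong\Lambda$ is therefore a symplectic similitude. This is the asserted conjugacy. ∎

## Appendix. Why conjugacy is taken in $\mathrm{GSp}$

This appendix is not used above and assumes no conjecture. Related counterexamples modulo $p$, also built from CM elliptic curves, appear in [FrM].

**Proposition.** *For $K=\mathbb Q(\sqrt7)$ there is a section in $S_0(K,\mathcal A_2)$, with absolutely irreducible $5$-adic representation, that is not $\mathrm{Sp}_4(\hat{\mathbb Z})$-conjugate to the section of any principally polarized abelian surface over $K$.*

*Proof.* Let $E$ be the curve $y^2=x^3-x$. It has good reduction outside $2$ and acquires complex multiplication by $\mathbb Z[i]$ over $K(i)$. Since $i\notin K$, we have $\operatorname{End}E=\mathbb Z$, so $V_5E$ is absolutely irreducible by (F3).

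We first show that, for every place $v$, some $c_v\in\operatorname{Aut}(T_5E)$ of determinant $2$ commutes with the decomposition group $G_v$.

* If $i\in K_v$, take $c_v=1+i$. This covers all $v\mid10$, since $\sqrt{-1}\in\mathbb Q_5$ and $\sqrt{-7}\in\mathbb Q_2$.
* Otherwise $v$ is real or $T_5E$ is unramified at $v$. The image of $G_v$ is topologically generated by one element $\gamma$, which anticommutes with $i$ and so has trace $0$. The unimodular form $\det(a+b\gamma)=a^2+b^2\det\gamma$ represents $2$ over $\mathbb Z_5$. Take the corresponding $c_v=a+b\gamma$.

Let $L$ be the splitting field of $x^4-10x^2+22$ over $K$. Its Galois group is dihedral of order $8$, which we identify with $\mathrm O_2(\mathbb Z)$. Its quadratic subextensions are $K(\sqrt3)$, $K(\sqrt{22})$ and $K(\sqrt{66})$. Each is ramified above $3$ or $11$, so $L\cap K(E[5^\infty])=K$.

Twist $E^2$, with its product polarization, by $G\to\mathrm O_2(\mathbb Z)$. This gives a principally polarized surface $B$ with $T_5B=T_5E\otimes\mathbb Z^2$. Both tensor factors are rationally absolutely irreducible, and $G$ surjects onto the product of its images on them. Hence $V_5B$ is absolutely irreducible and $\operatorname{End}B=\mathbb Z$.

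Let $\rho:G\to\mathrm{GSp}_4(\hat{\mathbb Z})$ be the representation of $B$. Choose $h$ of multiplier $2$ in the factor $\mathrm{GSp}_4(\mathbb Z_5)$, and put $\rho'=h\rho h^{-1}$. For every $v$, the element $h(c_v\otimes1)^{-1}$ is symplectic and conjugates $\rho|_{G_v}$ to $\rho'|_{G_v}$. So $\rho'$ defines a section in $S_0(K,\mathcal A_2)$.

Suppose $\rho'$ were $\mathrm{Sp}_4(\hat{\mathbb Z})$-conjugate to the representation of a principally polarized surface over $K$. By Lemma 2, that polarized surface would be $B$. Thus $\rho'=k\rho k^{-1}$ with $k$ symplectic. The $5$-adic component of $k^{-1}h$ then commutes with $G$, so it is a scalar. Its multiplier is $2$, which is not a square in $\mathbb Z_5$. This is a contradiction. ∎
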